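# Spherical functions of every K-type on spheres and real hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tirao and Zurrián described the spherical functions of (SO(n+1), SO(n)) of fundamental K-type by matrix orthogonal polynomials of size 2 and 3. We treat every n ≥ 3 and every irreducible representation of K = Spin(n). We give a closed formula for all the spherical functions, together with the weight, the hypergeometric operator, the three-term recurrence and a Rodrigues formula. The polynomials belong to continuous multi-parameter families, and we determine exactly when their weights are reducible. The closed formula also gives the spherical functions of every K-type on real hyperbolic space.

## 1. Known results and what is new

The best previous results known to me are the following.

* **Special K-types, all n.** Tirao and Zurrián [TZ, Theorems 7.6 and 8.1, §9] found the weight, the operator and a matrix hypergeometric expression for the K-types $\Lambda^p\mathbb C^n$. They also solved the scalar cases, and left general K-types for future work. Their 2×2 family was extended to real parameters in [PZ]. Spinors on odd-dimensional spheres are treated in [vHvP].
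* **All K-types, n = 3.** This case is solved in [KvPR, PTZ]. Koelink, de los Ríos and Román [KRR] deformed it into matrix Gegenbauer polynomials, with a shift operator and a Rodrigues formula; see also [KRZ].
* **General theory.** Heckman and van Pruijssen [HvP] proved that every K-type gives matrix orthogonal polynomials. Van Pruijssen and Román [vPR1] reduced the weight and the operator to the spherical functions of degree zero, and gave an algorithm for computing these in each individual case. In [vPR2] they gave conditions for a deformation and a Rodrigues formula to exist, and verified them for n = 3 and for small examples.
* **General matrix elements.** For SO(n+1) and SO(n,1) there are classical integral and multiple-sum formulas that proceed by recursion on n [W, KG]. On hyperbolic space, closed formulas for spherical functions are known for special K-types, such as forms [Pe] and spinors [CP], and for n = 3 [GPT].

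We remove the restrictions on n and on the K-type simultaneously. For a K-type of highest weight μ, Theorem 1 gives all spherical functions as a sum of at most $(2\mu_1+1)^2$ Gauss hypergeometric terms with explicit matrix coefficients. There is no recursion on n or on the degree. Theorem 2 gives the explicit polynomial theory, unconditionally and for real parameters; it contains the families of [TZ, PZ, KRR]. Theorem 3 is the hyperbolic version.

Three ideas come from earlier work. The coefficients in Lemma 2 are classical squared reduced Wigner coefficients, which we rederive by the method of characteristic identities [Go]. The first-order equation in Lemma 3 is obtained as in [vPR1]. The use of $d/dx$ to shift a parameter follows [KRR, vPR2].

## 2. Statements

### 2.1 Spherical functions

Let $n\ge3$ and $r=\lfloor (n-1)/2\rfloor$, and let
$$G=\mathrm{Spin}(n+1)\supset K=\mathrm{Spin}(n)\supset M=\mathrm{Spin}(n-1).$$
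Let $u(\theta)\in G$ be the one-parameter subgroup covering rotation by θ in the last two coordinates. Order the weights of G so that $u(\theta)$ acts on a vector of highest weight λ by $e^{\mathrm i\lambda_1\theta}$, and $(\lambda_2,\dots,\lambda_{r+1})$ is its M-weight.

Fix a highest weight μ of K.

* If $n=2r+2$, assume $\mu_{r+1}\ge0$. This loses nothing: reflection in the first coordinate changes this sign, and fixes $u(\theta)$ and the classes of all representations of G and M.
* If $n=2r+1$, put $\mu_{r+1}=-\mu_r$.

By the classical branching rule, the M-types in $V_\mu$ are the ν with $\nu_i\in\{\mu_{i+1},\mu_{i+1}+1,\dots,\mu_i\}$. The G-modules containing $V_\mu$ have highest weights $\lambda=(\mu_1+w,\nu)$, with the same ν and $w\in\mathbb N_0$. All multiplicities are one.

The irreducible spherical functions of type μ are the compressions $\Phi_\lambda(g)$ of the action of g to $V_\mu\subset V_\lambda$. Let $H_w(\theta)$ be the matrix whose $(\nu',\nu)$ entry is the scalar by which $\Phi_{(\mu_1+w,\nu)}(u(\theta))$ acts on the M-type $\nu'$. These matrices determine all the $\Phi_\lambda$.

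### 2.2 Data

A *datum* consists of a parity, a real number α, and $r\ge1$ strings of real numbers
$$I_i=\{a_i,a_i+1,\dots,b_i\},\qquad g_i=b_i-a_i\in\mathbb N_0,$$
with $\alpha>b_1$ and $a_i>b_{i+1}$ for $i<r$.

An **even** datum also includes a real number ε with $a_r>\max(0,|\epsilon|-\frac12)$. In this case put
$$F(z)=\frac{z+\frac12-\epsilon}{z(2z+1)}\prod_{j=1}^r(z-b_j)(z+a_j),\qquad m=\epsilon+\sum_i g_i,\qquad d=2\sum_i g_i .$$
An **odd** datum is required to have $a_r=-b_r$. In this case put
$$F(z)=\frac{z-b_r}{2}\prod_{j<r}(z-b_j)(z+a_j),\qquad m=b_r+\sum_{i<r}g_i,\qquad d=2m .$$

Matrices are indexed by $\Omega=I_1\times\dots\times I_r$. Define S by
$$S_{p\pm e_i,\,p}=-\frac{F(\pm p_i)}{\prod_{j\ne i}(p_i^2-p_j^2)}\qquad(p,\ p\pm e_i\in\Omega).\tag{1}$$
Its other off-diagonal entries are zero, and its diagonal is fixed by requiring every column to sum to m.

Define numbers $\varpi_p$, normalized to have sum 1, by
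$$\varpi_p\ \propto\ \prod_{i<j}(p_i^2-p_j^2)\ \prod_i\ \prod_{t\in I_i,\ t<p_i}\frac{F(t)}{F(-t-1)}.$$
We use the diagonal matrices
$$R=\operatorname{diag}(\varpi_p),\qquad \Lambda=\operatorname{diag}\Big(\sum_i p_i^2\Big),$$
$$\beta(z)=\operatorname{diag}\prod_i(z^2-p_i^2),\qquad \Gamma_z=\operatorname{diag}\prod_i\Gamma(z+p_i)\Gamma(z-p_i).$$
The function $\varphi(z)=z(2z+1)F(z)$ is a monic polynomial of degree $2r+1$. Put
$$\gamma_w=\varphi(\alpha)\varphi(\alpha+1)\cdots\varphi(\alpha+w-1).$$
Let σ be the identity matrix in the even case, and the permutation matrix of $p_r\mapsto-p_r$ in the odd case.

Lemma 4 shows that $m-S$ is diagonalizable with eigenvalues in $\{0,1,\dots,d\}$. Its spectral projections, some of which may be zero, are therefore
$$\Pi_k=\prod_{0\le j\le d,\ j\ne k}\frac{m-S-j}{k-j}.$$
For $0<\theta<\pi$ put $x=\cos\theta$ and $y_k=(\mathrm i\sin\frac\theta2)^k(\cos\frac\theta2)^{2m-k}$. Define
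$$Y=(\cos\tfrac\theta2)^{2m}(\mathrm i\tan\tfrac\theta2)^{m-S}=\sum_k y_k\Pi_k,$$
$$W_\alpha(x)=(1-x^2)^{\alpha-m-1/2}\;Y^*R^{-1}\Gamma_\alpha Y,$$
$$D_\alpha=(1-x^2)\partial_x^2+\big(2S-(2\alpha+1)x\big)\partial_x-\alpha^2-\Lambda .$$

Finally, define $P_w$ by $P_{-1}=0$, $P_0=1$ and
$$xP_w=P_{w+1}A_w+P_wB_w+P_{w-1}C_w,\tag{2}$$
where $C_0=0$ and
$$A_w=(2\alpha+w)F(\alpha+w)\,\beta(\alpha+w)^{-1},\qquad C_w=-wF(-\alpha-w)\,\beta(\alpha+w)^{-1},$$
$$(B_w)_{p\pm e_i,p}=\frac{\alpha\pm p_i}{(\alpha+w)^2-p_i^2}\,S_{p\pm e_i,p}.$$
The other off-diagonal entries of $B_w$ vanish. Its diagonal is fixed by requiring every column of $A_w+B_w+C_w$ to sum to 1.

Each $A_w$ is diagonal and positive. Hence $P_w$ has degree w and leading coefficient
$$L_w=(A_0\cdots A_{w-1})^{-1}=\frac{(2\alpha+w)_w}{2^w\gamma_w}\,\Gamma_\alpha^{-1}\Gamma_{\alpha+w}.\tag{3}$$
Write $Q_w^\alpha=P_wL_w^{-1}$ for the monic polynomials.

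**The datum of μ** has the parity of n, and
$$a_i=\mu_{i+1}+\tfrac{n-1}2-i,\qquad b_i=\mu_i+\tfrac{n-1}2-i,\qquad \alpha=\mu_1+\tfrac{n-1}2,$$
with $\epsilon=\mu_{r+1}$ for n even. Then $m=\mu_1$, and $p_i=\nu_i+\frac{n-1}2-i$ identifies the M-types with Ω.

### 2.3 Results

**Theorem 1.** For every $n\ge3$, every K-type μ and every $w\in\mathbb N_0$, we have $H_w(\theta)=R^{-1}Y(\theta)P_w(\cos\theta)$. Explicitly,
$$\boxed{H_w(\theta)=R^{-1}\Gamma_\alpha^{-1}\!\!\sum_{\substack{0\le j,k\le d\\ h=(j+k)/2\in\mathbb Z}}\!\! y_k(\theta)\ {}_2F_1\!\left({-w,\ w+2\alpha\atop \frac n2+h};\sin^2\tfrac\theta2\right)\Pi_j\,\frac{(\frac n2+h)_w\,\Gamma_{\alpha+w}}{\gamma_w}\,\Pi_k .}\tag{4}$$

**Theorem 2.** For every datum, $W_\alpha$ is a positive definite integrable weight on $(-1,1)$, and the following hold.

(a) The matrix $\int_{-1}^1P_v^*W_\alpha P_w\,dx$ is zero for $v\neq w$ and diagonal for $v=w$.

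(b) $D_\alpha P_w=-P_w\big((\alpha+w)^2+\Lambda\big)$, and $D_\alpha$ is symmetric on polynomials with respect to $W_\alpha$.

(c) $\partial_xQ_w^\alpha=w\,Q_{w-1}^{\alpha+1}$.

(d) The Rodrigues formula holds with a scalar constant:
$$P_w=\frac{1}{(-2)^w\gamma_w}\,W_\alpha^{-1}\,\partial_x^w\,W_{\alpha+w}.$$

(e) If $\sigma=1$, then $W_\alpha$ is irreducible: no constant invertible T makes $T^*W_\alpha T$ block diagonal. Otherwise $W_\alpha$ is the direct sum of two irreducible weights, on the two eigenspaces of σ.

In particular, the weight of a K-type is reducible exactly when n is odd and $\mu_r>0$.

Now let $G'=\mathrm{Spin}_0(n,1)\subset G_{\mathbb C}$ be generated by K and the elements $u(-\mathrm it)$, $t\in\mathbb R$. Let $\bar N\subset G'$ be the subgroup belonging to the negative restricted root. The principal series $\mathcal I(\nu,\zeta)$ consists of the smooth functions $f:G'\to V_\nu$ with
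$$f(\bar n\,u(-\mathrm it)\,k\,g)=e^{\zeta t}\,k\cdot f(g)\qquad(\bar n\in\bar N,\ k\in M),$$
and $G'$ acts by right translation. It contains $V_\mu$ exactly when ν occurs in μ, and then once. By Harish-Chandra's subquotient theorem, these modules yield the type-μ spherical functions of all irreducible admissible representations of $G'$.

For $w\in\mathbb C$, form the matrix $\widetilde H_w(t)$ from the spherical functions of the modules $\mathcal I(\nu,\mu_1+w)$ at $u(-\mathrm it)$, as in §2.1.

**Theorem 3.** For each integer $h\ge0$, the matrix $(\frac n2+h)_w\Gamma_{\alpha+w}/\gamma_w$ is a rational function of w. With this interpretation, $\widetilde H_w(t)$ equals the right side of (4) at $\theta=-\mathrm it$, for all $w\in\mathbb C$ and $t\in\mathbb R$. The finitely many apparent poles in w are removable.

## 3. Elementary properties of data

Write $\mathbf 1$ for the column vector of ones.

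**Lemma 1.** The entries (1) and the numbers $\varpi_p$ are positive, and $SR=RS^T$. Consequently S is diagonalizable with real spectrum. Its largest eigenvalue is m, which is simple and has spectral projection $\varpi\mathbf 1^T$.

*Proof.* Put $z=\pm p_i$ in (1). For $j\ne i$, with $j<r$ in the odd case, we have $a_j>0$ and $|z|\notin[a_j,b_j]$. Hence
$$\frac{(z-b_j)(z+a_j)}{z^2-p_j^2}>0.\tag{5}$$
Remove these factors from (1). In the odd case with $i=r$, what remains is $(b_r-z)/2>0$. In all other cases, what remains is the product of $-(z-b_i)(z+a_i)$ with
$$\frac{z+\frac12-\epsilon}{z(2z+1)}\quad\text{(even)},\qquad\text{or}\qquad\frac{z-b_r}{2(z^2-p_r^2)}\quad\text{(odd)}.$$
Both factors have the sign of z. In the even case this uses $|z+\frac12|\ge a_r+\frac12>|\epsilon|$. So the entries (1) are positive.

The definition of ϖ gives $S_{p+e_i,p}\,\varpi_p=S_{p,p+e_i}\,\varpi_{p+e_i}$. Since Ω is a connected grid, all $\varpi_p$ are positive, and $SR=RS^T$. Thus $R^{-1/2}SR^{1/2}$ is symmetric. Also $\mathbf 1^TS=m\mathbf 1^T$ and $S\varpi=m\varpi$. The last assertion follows from the Perron–Frobenius theorem applied to $S+c$ with c large. ∎

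The formulas also show that σ commutes with $S$, $R$, $\Gamma_z$, $A_w$, $B_w$ and $C_w$.

**One-point strings.** Insert a string $\{c\}$ into a datum, not in the last position if the datum is odd. This multiplies F by $z^2-c^2$, and the new factor cancels in (1) and in the coefficients of (2). So $m,d,S,A_w,B_w,C_w$ are unchanged. The matrix R is unchanged too, since S determines it. The matrix Λ changes by an additive scalar, and $W_\alpha$ by a positive scalar factor.

**Integral data.** The data of K-types are exactly those satisfying
$$\alpha=b_1+1,\qquad a_i=b_{i+1}+1\ \ (i<r),\qquad\text{and, if even,}\quad a_r=\epsilon+\tfrac12,\ \ 2\epsilon\in\mathbb N_0.\tag{6}$$

Fix the parity, r and $g_1,\dots,g_r$. The remaining parameters have affine coordinates $\alpha-b_1$ and $a_i-b_{i+1}$, together with $a_r-\epsilon+\frac12$ and $2\epsilon+1$ in the even case. Call a datum *integral* if these coordinates are positive integers. Filling its gaps with one-point strings turns an integral datum into the datum of a K-type.

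Every choice of positive integers occurs, so integral data are Zariski dense. This gives the following principle.

> **Density.** An identity between rational functions of the parameters that holds for all integral data holds identically.

The entries of $S,R,A_w^{\pm1},B_w,C_w$, and the ratios of diagonal entries of $\Gamma_\alpha$, are rational functions of the parameters. They are regular at every datum.

## 4. The group case

**Lemma 2.** For the datum of a K-type, $xH_w=H_{w+1}A_w+H_wB_w+H_{w-1}C_w$.

*Proof.* Label $\lambda=(\mu_1+w,\nu)$ by its shifted highest weight
$$l=(l_0,\dots,l_r)=(\alpha+w,p),$$
and put $a_0=\alpha$. Let $X_{ij}=E_{ij}-E_{ji}$. The Casimir element $-\sum_{i<j}X_{ij}^2$ acts on $V_\lambda$ by $|l|^2$ plus a constant, and on $\mathbb C^{n+1}$ by n.

We use the standard tensor product rule for Spin(N). The product of an irreducible module with $\mathbb C^N$ contains, once each, the modules whose highest weights are dominant and differ from the given one by $\pm e_i$. The only other component is one copy of the given module, present exactly when N is odd and the last coordinate of the highest weight is positive.

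Let $o\in\mathbb C^{n+1}$ be the K-fixed unit vector. Let $v\in V_\mu\subset V_\lambda$ be a unit K-highest vector. Compressing the action of g to $V_\mu\otimes o$ gives
$$\langle go,o\rangle\,\Phi_l(g)=\sum_{l'}c_{l'}\Phi_{l'}(g),\tag{7}$$
where $c_{l'}$ is the squared norm of the component of $v\otimes o$ in the summand $l'$ of $V_\lambda\otimes\mathbb C^{n+1}$.

Let $\mathcal H$ be the space of K-highest vectors of weight μ in this tensor product. Consider on $\mathcal H$ the self-adjoint operator
$$Z=\tfrac{n-1}2-\sum_{i<j\le n+1}X_{ij}\otimes X_{ij}.$$
By the Casimir values, its eigenvalue is $\pm l_i$ on the summand $l\pm e_i$, and $-\frac12$ on the summand l.

Let Z′ be the compression of Z to the orthogonal complement of $v\otimes o$ in $\mathcal H$. This complement lies in $V_\lambda\otimes\mathbb C^n$, so Z′ is given by the same formula with $j\le n$. It has one eigenvector for each K-type $\mu'\subset V_\lambda$ such that $V_\mu\subset V_{\mu'}\otimes\mathbb C^n$. The eigenvalue is half the K-Casimir value of μ minus half that of μ′.

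The summand $l+e_0$ always contributes to $\mathcal H$. The branching rule pairs the other possible contributions as follows. The two members of a row are either both present or both absent.

| Summand | Eigenvalue of Z | μ′ | Eigenvalue of Z′ | Absent exactly when |
|---|---|---|---|---|
| $l+e_i$, $i\ge1$ | $l_i$ | $\mu-e_i$ | $b_i$ | $l_i=b_i$ |
| $l-e_i$, $i\ge0$ | $-l_i$ | $\mu+e_{i+1}$ | $-a_i$ | $l_i=a_i$ |
| $l$ (n even) | $-\frac12$ | $\mu-e_{r+1}$ | $\epsilon-\frac12$ | $l_r=\frac12$, which forces $\epsilon=0$ |

For n odd the table is used only for $i<r$. There remain the summands $l\pm e_r$, with eigenvalues $\pm l_r$, and the K-types $\mu-e_r$ and μ, with eigenvalues $b_r$ and 0. If $|l_r|<b_r$, all four are present. If $|l_r|=b_r>0$, the eigenvalue $b_r$ is absent on both sides. If $b_r=0$, all four are absent.

In every case the absent eigenvalues of Z and Z′ agree. Cramer's rule therefore gives
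$$\big\langle(z-Z)^{-1}(v\otimes o),\,v\otimes o\big\rangle=\frac{\det(z-Z')}{\det(z-Z)}=\frac{2z(z+\alpha)F(z)}{\prod_{i=0}^r(z^2-l_i^2)}.$$
Unless $l_r=0<b_r$, the eigenvalues of Z are distinct. Taking residues, we obtain for the summands that are present
$$c_{l\pm e_i}=\frac{(\alpha\pm l_i)F(\pm l_i)}{\prod_{0\le j\le r,\ j\ne i}(l_i^2-l_j^2)}.\tag{8}$$

If $l_r=0<b_r$, then n is odd and the residue at 0 is $c_{l+e_r}+c_{l-e_r}$. Reflection in o induces an automorphism of G that fixes K pointwise and fixes the class of $V_\lambda$. The resulting unitary operator on $V_\lambda\otimes\mathbb C^{n+1}$ preserves the line of $v\otimes o$ and exchanges the summands $l\pm e_r$. So the two coefficients are equal, and (8) still holds.

The numbers (8) are the entries of $A_w$ and $C_w$ and the off-diagonal entries of $B_w$. Evaluating (7) at the identity gives the diagonal of $B_w$. ∎

The radial part of the Casimir operator is, up to sign, $\partial_\theta^2+(n-1)\cot\theta\,\partial_\theta$ plus a term of order zero. This is [TZ, Corollary 3.3], a local computation that also applies to Spin groups. Absorbing a constant, we obtain an operator
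$$\mathcal L=(1-x^2)\partial_x^2-nx\,\partial_x+E(x),\qquad \mathcal LH_w=-H_w\big((\alpha+w)^2+\Lambda\big).\tag{9}$$
We will not need to know the matrix $E(x)$.

**Lemma 3.** For the datum of a K-type,
$$H_0=R^{-1}(\cos\tfrac\theta2)^{2m}(\mathrm i\tan\tfrac\theta2)^{m-S}=R^{-1}Y,$$
and the eigenvalues of $m-S$ are integers in $[0,2m]$.

*Proof.* Apply $[\mathcal L,x]=2(1-x^2)\partial_x-nx$ to $H_0$. Lemma 2 and (9) give
$$2(1-x^2)\partial_xH_0-nxH_0=-(2\alpha+1)H_1A_0+H_0[B_0,\Lambda].$$
Substitute $H_1A_0=xH_0-H_0B_0$ and $2\alpha+1=n+2m$. This yields
$$(1-x^2)\partial_xH_0=H_0(\tilde S-mx),\qquad \tilde S=\tfrac12\big((2\alpha+1)B_0+[B_0,\Lambda]\big).\tag{10}$$
The nonzero off-diagonal entries of $\tilde S$ are $(\alpha\mp p_i)(B_0)_{p\pm e_i,p}=S_{p\pm e_i,p}$. As $\theta\to0$, the left side of (10), which is $-\sin\theta\,\partial_\theta H_0$, tends to 0, while $H_0\to\mathbf 1\mathbf 1^T$. So the columns of $\tilde S$ sum to m, and $\tilde S=S$.

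The matrix Y is an invertible solution of (10). Hence $H_0=NY$ for a constant matrix N. This identity continues holomorphically to the strip $0<\operatorname{Re}\theta<\pi$, where $\mathrm i\tan\frac\theta2$ lies in the upper half-plane.

Let $\operatorname{Im}\theta\to-\infty$. Then $\mathrm i\tan\frac\theta2\to1$, so $e^{-\mathrm im\theta}Y\to4^{-m}$. On $V_{(m,\nu)}$, the operator $e^{-\mathrm im\theta}u(\theta)$ tends to the projection onto the top eigenspace of u. By highest weight theory this eigenspace is an irreducible M-module of type ν. The projection therefore kills every M-type $\nu'\neq\nu$, and N is diagonal.

Now let $\theta\to0^+$. Lemma 1 gives $\mathbf 1\mathbf 1^T=N\varpi\mathbf 1^T$, so $N=R^{-1}$.

Finally, $Y=RH_0$ is entire in θ. So $\sin^k\frac\theta2\,\cos^{2m-k}\frac\theta2$ is entire for every eigenvalue k of $m-S$. This forces k to be an integer in $[0,2m]$. ∎

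Let $J_g$ be the matrix of $\xi\partial_\eta+\eta\partial_\xi$ on the monomials $\xi^{g-k}\eta^k$, $0\le k\le g$. Its eigenvalues are $g,g-2,\dots,-g$.

**Lemma 4.** For every datum, $m-S$ is similar to the operator $\sum_i(g_i-J_{g_i})$ on $\bigotimes_i\mathbb C^{g_i+1}$, where the last summand is halved in the odd case. Moreover $\sum_k(-1)^k\Pi_k=\sigma$. In particular, $\Pi_j\Gamma_z\Pi_k=0$ when $j+k$ is odd.

*Proof.* In the even case, first fix $\epsilon\in\frac12\mathbb N_0$. Then m is fixed in both cases. The coefficients of the characteristic polynomial of $m-S$ are rational in the free parameters $a_i$. By Lemma 3 they take finitely many values on the Zariski dense set of integral data. They are therefore constant.

To compute them, set each free $a_i$ equal to $(r+1-i)t$, write $p_i=a_i+k_i$, and let $t\to\infty$. The factors (5) tend to 1. The remaining factors, listed in the proof of Lemma 1, give
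$$S_{p+e_i,p}\to g_i-k_i,\qquad S_{p-e_i,p}\to k_i,$$
with both limits halved for $i=r$ in the odd case. Since the columns of $m-S$ sum to zero, $m-S$ tends to the stated operator. The two characteristic polynomials thus agree, and by density they agree for all ε. Both matrices are diagonalizable, so they are similar.

In the even case all the eigenvalues are even, so $\sum(-1)^k\Pi_k=1=\sigma$.

For a K-type with n odd, take an element of K covering $\operatorname{diag}(1,\dots,1,-1,-1,1)$. It conjugates $u(\theta)$ to $u(-\theta)$ and permutes the M-types by σ. Hence $H_0(-\theta)=\sigma H_0(\theta)$. By Lemma 3 this says $\sum(-1)^k\Pi_k=\sigma$, and density extends the identity to all odd data. The last assertion holds because σ commutes with $\Gamma_z$. ∎

**Lemma 5.** For the datum of a K-type, $H_w=H_0P_w$. Theorem 2(a) and the eigenvalue equation in Theorem 2(b) hold for this datum.

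*Proof.* The first claim follows from Lemma 2 and (2). Equations (9) and (10) give $H_0^{-1}\mathcal LH_0=D_\alpha$, which proves the eigenvalue equation.

Schur orthogonality, in polar coordinates on the sphere, says that
$$\int_{-1}^1H_v^*\operatorname{diag}(\dim V_\nu)\,H_w\,(1-x^2)^{n/2-1}dx$$
is zero for $v\ne w$ and diagonal for $v=w$. We have $\frac n2-1=\alpha-m-\frac12$ and $H_0=R^{-1}Y$. So it suffices to show that $\operatorname{diag}(\dim V_\nu)$ is proportional to $R\Gamma_\alpha$.

Put $f(z)=(z+\alpha)F(z)$. Increasing $p_i=t$ by one multiplies
$$(R\Gamma_\alpha)_{pp}\Big/\prod_{j<k}(p_j^2-p_k^2)$$
by $f(t)/f(-t-1)$. By (6), the substitution $z\mapsto-z-1$ preserves $f(z)$ in the odd case, and preserves $z(2z+1)f(z)$ in the even case. The ratio is therefore 1 in the odd case and $(t+1)/t$ in the even case.

Thus $(R\Gamma_\alpha)_{pp}$ is proportional to $\prod_{j<k}(p_j^2-p_k^2)$, multiplied by $\prod_i p_i$ in the even case. This is Weyl's dimension formula for M. ∎

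## 5. Proof of Theorem 2

Since $SR=RS^T$, we have $Y^*R^{-1}=R^{-1}\overline Y$. By Lemma 4, $\overline Y=\sigma Y$. Therefore
$$\begin{aligned}\sigma RW_\alpha&=(1-x^2)^{\alpha-m-1/2}\,Y\Gamma_\alpha Y\\&=4^{-m}\!\!\sum_{h=(j+k)/2\in\mathbb Z}\!\!(-1)^h(1-x)^{\alpha-m-\frac12+h}(1+x)^{\alpha+m-\frac12-h}\ \Pi_j\Gamma_\alpha\Pi_k .\end{aligned}\tag{11}$$
Here $0\le h\le d$. In the even case $\alpha>\sum g_i+|\epsilon|-\frac12$, and in the odd case $\alpha>m$. So all exponents exceed −1, and $W_\alpha$ is integrable. It is positive definite because Y is invertible and $R^{-1}\Gamma_\alpha$ is positive.

**(a) and (b).** By (11) and the beta integral, all moments of $W_\alpha$ are one positive scalar times rational functions of the parameters, regular at every datum. The coefficients of $P_w$ are also rational and regular. Thus (a) and the eigenvalue equation are rational identities. They hold for integral data, by Lemma 5 and the insertion of one-point strings. By density they hold for all data.

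The columns of the $P_w$ are then an orthogonal basis of the vector polynomials, consisting of eigenvectors of $D_\alpha$ with real eigenvalues. So $D_\alpha$ is symmetric.

**(c).** Direct differentiation gives $\partial_xD_\alpha=D_{\alpha+1}\partial_x$. Hence $w^{-1}\partial_xQ_w^\alpha$ and $Q_{w-1}^{\alpha+1}$ are both monic solutions, of degree $w-1$, of
$$D_{\alpha+1}Q=-Q\big((\alpha+w)^2+\Lambda\big).$$
Suppose their difference has degree $j<w-1$ and leading coefficient $T\ne0$. Then
$$\big((\alpha+1+j)^2+\Lambda\big)T=T\big((\alpha+w)^2+\Lambda\big).$$
This is impossible for large α, because Λ does not depend on α. So (c) holds for large α. Both sides are rational in α, so it holds for all $\alpha>b_1$.

**(d).** By (11), the derivatives of $W_{\alpha+w}$ of order less than w vanish at $\pm1$, and the derivative of order w is integrable. Integration by parts gives
$$\int (Q_v^\alpha)^*\,\partial_x^wW_{\alpha+w}\,dx=(-1)^w\int(\partial_x^wQ_v^\alpha)^*\,W_{\alpha+w}\,dx .$$
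This vanishes for $v<w$ by degree. It vanishes for $v>w$ by (c) and (a).

Hence, for a suitable constant matrix T, all moments of $\partial_x^wW_{\alpha+w}-W_\alpha Q_w^\alpha T$ vanish. By the Weierstrass approximation theorem,
$$\partial_x^wW_{\alpha+w}=W_\alpha Q_w^\alpha T .$$

Continue this identity into the upper half-plane. For large x, (11) gives a convergent expansion
$$\sigma RW_{\alpha+w}=c\,(-1)^wx^{2\alpha+2w-1}\big(\Gamma_{\alpha+w}+O(1/x)\big),$$
with $c\neq0$ independent of w. Comparing leading terms and using (3),
$$T=(-1)^w(2\alpha+w)_w\,\Gamma_\alpha^{-1}\Gamma_{\alpha+w}=(-2)^w\gamma_wL_w .$$
This proves (d).

**(e).** By uniqueness of monic orthogonal polynomials, any block decomposition of $W_\alpha$ is preserved by all the $Q_w^\alpha$, and hence by their recurrence coefficients. These include $B_0$ and $A_{w-1}C_w$ for $w\ge1$. Let $\mathcal A$ be the unital algebra generated by these matrices.

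The eigenspaces $\mathcal V_\pm$ of σ are $\mathcal A$-invariant and $W_\alpha(x)$-orthogonal. It suffices to show that each nonzero one is an irreducible $\mathcal A$-module.

The diagonal matrix $A_{w-1}C_w$ is a nonzero multiple of $\big(\beta(\alpha+w-1)\beta(\alpha+w)\big)^{-1}$. Suppose its p-th and q-th entries agree for every w. Then the rational function $f=\beta_{pp}/\beta_{qq}$ satisfies $f(z)f(z-1)=1$. It is periodic, hence constant, and its value at infinity is 1. This forces $q\in\{p,\sigma p\}$. So $\mathcal A$ contains the coordinate projection onto each σ-orbit in Ω.

It follows that every submodule of $\mathcal V_\pm$ is spanned by some of the vectors $\delta_p\pm\delta_{\sigma p}$. Here $\delta_p$ is the standard basis, and we take $p_r\ge0$ for the sign $+$ and $p_r>0$ for the sign $-$.

Each of these index sets is a connected grid. For neighbours p, q in it, the coefficient of $\delta_q$ in $B_0(\delta_p\pm\delta_{\sigma p})$ is
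$$(B_0)_{q,p}\pm(B_0)_{q,\sigma p}.$$
The first term is positive by Lemma 1. For the sign $+$, the second entry is nonnegative. For the sign $-$, it is zero, since q is neither equal nor adjacent to σp. So every nonzero submodule is all of $\mathcal V_\pm$. ∎

## 6. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** Lemmas 3 and 5 give $H_w=R^{-1}YP_w$. Insert Theorem 2(d) and the first line of (11):
$$H_w=\frac{R^{-1}\Gamma_\alpha^{-1}Y^{-1}}{(-2)^w\gamma_w}\,(1-x^2)^{1-\frac n2}\ \partial_x^w\Big[(1-x^2)^{\frac n2-1+w}\sum_{j+k\text{ even}}y_jy_k\,\Pi_j\Gamma_{\alpha+w}\Pi_k\Big].$$
The classical Rodrigues formula for Jacobi polynomials is
$$\partial_x^w\big[(1-x)^{A+w}(1+x)^{B+w}\big]=(-2)^w(A+1)_w(1-x)^A(1+x)^B\,{}_2F_1\!\left({-w,\ w+A+B+1\atop A+1};\frac{1-x}2\right).$$
Apply it to each term with $A=\frac n2-1+h$ and $B=\frac n2-1+2m-h$, so that $A+B+1=2\alpha$. Since $Y^{-1}y_j\Pi_j=\Pi_j$, the result is (4). ∎

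**Proof of Theorem 3.** Up to a constant, the p-th entry of the matrix in question is
$$\frac{(\frac n2+h)_w\prod_i(\alpha-p_i)_w(\alpha+p_i)_w}{\prod_{\varphi(z)=0}(\alpha-z)_w},$$
where zeros are counted with multiplicity. It is enough to pair the arguments of the Pochhammer symbols so that paired arguments differ by integers.

Pair $\alpha-p_i$ with $\alpha-b_i$. Pair $\alpha+p_i$ with $\alpha+a_i$, except when n is odd and $i=r$.

* For n even there remain $\frac n2+h$ and $\alpha+\frac12-\epsilon$. Both are integers.
* For n odd there remain $\{\frac n2+h,\ \alpha+p_r\}$ and $\{\alpha,\ \alpha+\frac12\}$. Each set consists of one integer and one element of $\frac12+\mathbb Z$.

This proves rationality.

For $w\in\mathbb N_0$ and $\lambda=(\mu_1+w,\nu)$, let pr be the projection of $V_\lambda$ onto the top eigenspace of u. The map $v\mapsto(g\mapsto\operatorname{pr}(gv))$ embeds $V_\lambda$ in $\mathcal I(\nu,\mu_1+w)$. Since $V_\mu$ occurs there only once, $\widetilde H_w(t)=H_w(-\mathrm it)$. So the formula holds for $w\in\mathbb N_0$.

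In the compact picture of $\mathcal I(\nu,\zeta)$, the Lie algebra acts by operators that are affine in ζ. Hence each Taylor coefficient of $\widetilde H_w(t)$ at $t=0$ is a polynomial in w. The corresponding coefficient of the right side of (4) is rational in w. The two agree on $\mathbb N_0$, so they agree identically.

Both sides are real analytic in $t\in\mathbb R$, since the hypergeometric argument is $-\sinh^2\frac t2\le0$. They therefore coincide for all t, away from the poles in w. These poles are removable because $\widetilde H_w(t)$ is entire in w. ∎

## 7. Consequences and special cases

**The theorem of Tirao and Zurrián.** In the variable $y=(1+x)/2$, the operator of a K-type is
$$D_\alpha=y(1-y)\partial_y^2+(C-yU)\partial_y-(\alpha^2+\Lambda),\qquad C=S+\mu_1+\tfrac n2,\quad U=n+2\mu_1 .$$
For the fundamental K-types, (1) gives
$$S=\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{or}\qquad S=\begin{pmatrix}0&\frac12&0\\1&0&1\\0&\frac12&0\end{pmatrix}.$$
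These yield exactly the matrices C and U of [TZ].

Their function $\Psi=\begin{pmatrix}x&1\\1&x\end{pmatrix}$ is a building block for other K-types. By Lemma 4, whenever $\mu_{r+1}=0$, the matrix $2^{\mu_1}Y$ is conjugate by a constant matrix to $\bigotimes_i\operatorname{Sym}^{\mu_i-\mu_{i+1}}\Psi$.

**A mixed-symmetry example.** For $n=6$ and $\mu=(2,1,0)$, order the M-types as $(1,0),(2,0),(1,1),(2,1)$. Then
$$S=\frac14\begin{pmatrix}0&5&5&0\\2&0&0&2\\6&0&0&6\\0&3&3&0\end{pmatrix},\qquad R=\frac1{16}\operatorname{diag}(5,2,6,3).$$
The spectrum of S is $2,0,0,-2$. The matrix $R\Gamma_\alpha$ is proportional to $\operatorname{diag}(5,14,10,35)$, the dimensions of the four M-types.

**Differentiation raises the dimension by two.** In the datum of $(n,\mu)$, replace α by $\alpha+1$ and insert the string $\{\alpha\}$. The result is the datum of $\big(n+2,(\mu_1,\mu_1,\mu_2,\dots)\big)$. By Theorem 2(c), the operator $w^{-1}\partial_x$ therefore sends the monic polynomial of degree w and type μ on $S^n$ to the monic polynomial of degree $w-1$ and type $(\mu_1,\mu_1,\mu_2,\dots)$ on $S^{n+2}$.

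**Matrix Gegenbauer polynomials.** Take the odd datum with $r=1$, $b_1=\ell$ and $\alpha=\ell+\kappa$. The monic form of (2) is the transpose of the recurrence in [KRR, Theorem 3.3] with parameter κ. Hence, for every ℓ and every integer $\kappa\ge1$, those polynomials are the ones attached to $(\mathrm{Spin}(2\kappa+2),\mathrm{Spin}(2\kappa+1))$ and the K-type $(\ell,\dots,\ell)$. The case $\kappa=1$ is [KvPR], the case $\ell=\frac12$ is [vHvP], and $\ell=1$ is the 3×3 case of [TZ].

## References

* [CP] R. Camporesi, E. Pedon, *Harmonic analysis for spinors on real hyperbolic spaces*, Colloq. Math. 87 (2001).
* [Go] M. D. Gould, *The characteristic identities and reduced matrix elements of the unitary and orthogonal groups*, J. Austral. Math. Soc. Ser. B 20 (1978).
* [GPT] F. A. Grünbaum, I. Pacharoni, J. Tirao, *Matrix valued spherical functions associated to the three dimensional hyperbolic space*, arXiv:math/0203211.
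* [HvP] G. Heckman, M. van Pruijssen, *Matrix valued orthogonal polynomials for Gelfand pairs of rank one*, arXiv:1310.5134.
* [KG] A. U. Klimyk, A. M. Gavrilik, *Representation matrix elements and Clebsch–Gordan coefficients of the semisimple Lie groups*, J. Math. Phys. 20 (1979).
* [KRR] E. Koelink, A. M. de los Ríos, P. Román, *Matrix-valued Gegenbauer polynomials*, arXiv:1403.2938.
* [KRZ] E. Koelink, P. Román, W. Zudilin, *An evolution of matrix-valued orthogonal polynomials*, arXiv:2411.18362.
* [KvPR] E. Koelink, M. van Pruijssen, P. Román, *Matrix valued orthogonal polynomials related to (SU(2)×SU(2), diag)*, arXiv:1012.2719.
* [Pe] E. Pedon, *Analyse harmonique des formes différentielles sur l'espace hyperbolique réel*, thesis, Nancy, 1997.
* [PTZ] I. Pacharoni, J. Tirao, I. Zurrián, *Spherical functions associated with the three dimensional sphere*, arXiv:1203.4275.
* [PZ] I. Pacharoni, I. Zurrián, *Matrix Gegenbauer polynomials: the 2×2 fundamental cases*, arXiv:1309.6902.
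* [TZ] J. A. Tirao, I. N. Zurrián, *Spherical functions of fundamental K-types associated with the n-dimensional sphere*, SIGMA 10 (2014), 071; arXiv:1312.0909.
* [vHvP] M. van Horssen, M. van Pruijssen, *Non-symmetric Jacobi polynomials of type BC₁ as vector-valued polynomials, Part 1: spherical functions*, arXiv:2307.03857.
* [vPR1] M. van Pruijssen, P. Román, *Matrix valued classical pairs related to compact Gelfand pairs of rank one*, SIGMA 10 (2014), 113.
* [vPR2] M. van Pruijssen, P. Román, *Deformation of matrix-valued orthogonal polynomials related to Gelfand pairs*, arXiv:1610.01257.
* [W] K. B. Wolf, *Recursive method for the computation of the SO(n), SO(n,1), and ISO(n) representation matrix elements*, J. Math. Phys. 12 (1971).
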